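\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{cleveref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\nca}{\operatorname{nca}}
\newcommand{\eps}{\varepsilon}

\title{Nearest common ancestor labels need $1.28\lg n$ bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a lower bound of $1.28\lg n-O(1)$ on the size of labeling schemes for nearest common ancestors in trees.
The previous bound, due to Alstrup, Halvorsen and Larsen [SODA'14], was $1.008\lg n-O(1)$, and the best known scheme uses $2.318\lg n$ bits.
Our bound holds even for the average length of a leaf label.
It comes from a framework that turns a weighting of a two-parameter family of small trees into a lower bound by means of a single inequality.
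The framework also gives $1.17\lg n-O(1)$ for binary trees, and it determines the optimal size for trees of depth $\delta\le\lg n$ up to $O(\delta)$ bits.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{labeling scheme}, a notion due to Kannan, Naor and Rudich~\cite{KNR}, stores a graph in its own vertices.
An \emph{encoder} gives each vertex a bit string, and a \emph{decoder} answers a query about some vertices from their strings alone.
The \emph{size} of the scheme is the length of the longest string it uses.
In a \emph{nearest common ancestor} (NCA) labeling scheme, the nodes of a rooted tree get distinct labels, and from the labels of two nodes the decoder must produce the label of their nearest common ancestor.

The NCA query contains the ancestry query, since $u$ is an ancestor of $v$ exactly when $\nca(u,v)=u$.
Both arise in the indexing of XML documents, where the length of the labels decides how large the index is.
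For ancestry the leading term is settled.
Dahlgaard, Knudsen and Rotbart~\cite{DKR}, improving on Fraigniaud and Korman~\cite{FK10}, gave a scheme of size $\lg n+2\lg\lg n+3$,\footnote{We write $\lg$ for the logarithm to base $2$.} and $\lg n+\Omega(\lg\lg n)$ bits are necessary~\cite{ABR}.

For NCA the leading term is open.
Alstrup, Gavoille, Kaplan and Rauhe~\cite{AGKR} gave the first scheme of size $O(\lg n)$.
Alstrup, Halvorsen and Larsen~\cite{AHL} reduced the size to $2.772\lg n+O(1)$ and proved a lower bound of $1.008\lg n-O(1)$.
Gawrychowski, Kuhn, {\L}opusza\'nski, Panagiotou and Su~\cite{GKLPS} then reached $2.318\lg n+O(1)$, and $1.894\lg n+O(1)$ for binary trees.
Their labels are the nodes of a \emph{minor-universal tree}, a tree containing every $n$-node tree as a topological minor.
They showed that such a tree needs $\Omega(n^{2.174})$ nodes, but this says nothing about schemes of other kinds.
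For general schemes we know of no progress on the constant $1.008$.

The other standard queries on trees are much better understood.
The optimal size is $\lg n+O(1)$ for adjacency~\cite{ADK}, $\lg n+\Theta((\lg\lg n)^2)$ for designer-port routing~\cite{GJL,Li}, and $(\frac14+o(1))\lg^2 n$ for distance~\cite{AGHP,FGNW}.

\subsection{Our contribution}

We show that every NCA labeling scheme has size at least $1.28\lg n-O(1)$ (\Cref{thm:main}).
The unavoidable overhead of NCA over ancestry thus rises from $0.008\lg n$ to $0.28\lg n$ bits, up to lower order terms.
The bound holds for the average label length over the leaves of some tree, so it applies to the total size of an index as well.
We do not determine the optimal constant, which now lies between $1.28$ and $2.318$.

Two further bounds come from the same argument.
Binary trees need $1.17\lg n-O(1)$ bits (\Cref{thm:binary}); to our knowledge no constant above $1$ was known for them.
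For trees of depth at most $\delta\le\lg n$, the case most relevant to XML, the optimal size is
\[
\lg n+(\delta-1)\lg\frac{\lg n}{\delta}\pm O(\delta)
\]
(\Cref{thm:depth}).
In contrast, ancestry in such trees takes only $\lg n+O(\lg\delta)$ bits~\cite{FKdepth}.

The proof starts from the idea of~\cite{AHL} that trees of different shapes can share only few labels.
That paper uses trees of degrees $2$ and $3$ whose degree sequences are far apart in edit distance.
Related counts of shared labels appear in~\cite{ABR,FGNW}.
We instead use the trees behind the $n^{2.174}$ bound of~\cite{GKLPS}, in which each level has both a length and a degree.
Our main technical step bounds the overlap of two such trees by a sum over the alignments of their levels.
This sum has a simple generating function.
We can therefore average over all the trees, with weights, and need not select trees that are far apart.

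\Cref{sec:framework} develops the framework, and \Cref{thm:framework} states the inequality that the weights must satisfy.
\Cref{sec:depth} applies the overlap bound to trees of small depth, where no weights are needed.
\Cref{sec:main} chooses the weights and proves the main result.
It ends by showing that, on the trees we use, labels are polynomially more economical than minor-universal trees, so the exponent $2.174$ cannot be carried over to labels with these trees.

\subsection{Preliminaries}\label{sec:prelims}

Trees are rooted and unordered, and a node is its own ancestor.
The \emph{depth} of a tree is the largest number of edges on a path from the root to a leaf.
We write $\lambda(T)$ for the number of leaves of $T$.
If no node of $T$ has exactly one child, then $T$ has fewer than $2\lambda(T)$ nodes.

An NCA labeling scheme for a family of trees consists of an injective labeling $\ell$ of each tree in the family and a single function $D$ such that
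\[
D(\ell(u),\ell(v))=\ell(\nca(u,v))
\]
for all nodes $u,v$ of any one tree.
We put no computational restriction on $\ell$ or $D$.
Our families consist of trees with at most $n$ nodes, and $D$ may depend on $n$.

For a nonempty set $A$ of leaves of $T$, the \emph{induced subtree} $T|A$ has node set $\{\nca(x,y):x,y\in A\}$ and inherits the ancestor relation from $T$.
Its leaves are the elements of $A$.
The children of a node $v$ in $T|A$ descend from distinct children of $v$ in $T$.

\begin{definition}
A \emph{common subtree} of $T$ and $T'$ is a tree isomorphic to an induced subtree of each.
The \emph{overlap} $M(T,T')$ is the largest number of leaves of a common subtree.
\end{definition}

\section{A framework for lower bounds}\label{sec:framework}

The first two lemmas reduce the problem to finding trees with a small average overlap.
The second is a weighted form of the argument behind Johnson's bound for constant weight codes~\cite{Johnson}.

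\begin{lemma}\label{lem:shared}
In any NCA labeling scheme, at most $M(T,T')$ labels are given both to a leaf of $T$ and to a leaf of $T'$.
\end{lemma}
\begin{proof}
Let $Y\neq\emptyset$ be the set of these labels, and let $A$ and $A'$ be the leaves of $T$ and $T'$ that carry them.
The nodes of $T|A$ carry exactly the labels $D(y,z)$ with $y,z\in Y$, and so do the nodes of $T'|A'$.
Labels within a tree are distinct, so pairing equal labels gives a bijection between $T|A$ and $T'|A'$.
It is an isomorphism, because in both trees $u$ is an ancestor of $v$ iff $D(\ell(u),\ell(v))=\ell(u)$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $T_1,\dots,T_t$ be trees with positive weights $w_1,\dots,w_t$, and put
\[
W=\sum_i w_i\,\lambda(T_i),\qquad P=\sum_{i,j}w_iw_j\,M(T_i,T_j).
\]
In any NCA labeling scheme for these trees, the average length of a leaf label in some $T_i$ is at least $\lg(W^2/P)-5$.
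\end{lemma}
\begin{proof}
For a string $y$, let $\pi(y)$ be the total weight of the trees that give $y$ to a leaf.
Then $\sum_y\pi(y)=W$, and $\sum_y\pi(y)^2\le P$ by \Cref{lem:shared}.

Draw $y$ with probability $\pi(y)/W$, and put $Z=\lg(W^2/P)$.
For real $x\ge0$ there are fewer than $2^{Z-x+1}$ strings of length at most $Z-x$.
The Cauchy--Schwarz inequality gives
\[
\Pr\bigl[|y|\le Z-x\bigr]\le\frac{\sqrt{2^{Z-x+1}P}}{W}=2^{(1-x)/2}.
\]
The integral of the right side over $x\ge0$ is $2\sqrt2/\ln2<5$, so $\mathbb E|y|\ge Z-5$.
Finally, $\mathbb E|y|$ is a weighted mean of the average leaf label lengths of the trees.
\end{proof}

\subsection{Stacked trees}

For integers $s,d\ge1$, the \emph{comb} $c=(s,d)$ is the following tree.
Its \emph{spine} is a path of $s$ nodes going down from the root.
The last spine node has $d+1$ leaves attached, and every other spine node has $d$.
So every spine node has $d+1$ children, and the comb has
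\[
m(c)=sd+1
\]
leaves.

A \emph{word} is a finite sequence of combs.
Each word $\omega$ defines a \emph{stacked tree} $T_\omega$.
The empty word gives a single node.
The tree $T_{c\omega}$ is obtained from the comb $c$ by replacing each of its leaves with a copy of $T_\omega$.
We call these copies the \emph{legs} of $T_{c\omega}$, and we call the spine of $c$ the spine of $T_{c\omega}$.
The number of leaves $\lambda(\omega)=\lambda(T_\omega)$ is the product of $m(c)$ over the letters of $\omega$.
No node of a stacked tree has exactly one child.

For combs $c=(s,d)$ and $c'=(s',d')$ we put
\[
\mu(c,c')=\min(s,s')\cdot\min(d,d').
\]
A common subtree of two stacked trees need not be stacked, and it may match different levels of the two trees in different places.
The next lemma limits how this can happen.

\begin{lemma}\label{lem:split}
Let $R$ be a common subtree of $T=T_{c\omega}$ and $T'=T_{c'\omega'}$, and identify it with an induced subtree of each.
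The leaves of $R$ can be partitioned into at most $\mu(c,c')+1$ parts such that:
\begin{enumerate}
\item Every part lies within one leg of $T$ or within one leg of $T'$.
\item At most one part does not lie within one leg of $T$, and at most one part does not lie within one leg of $T'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $c=(s,d)$ and $c'=(s',d')$.
Let $S$ be the set of nodes of $R$ on the spine of $T$, and define $S'$ likewise for $T'$.
The set $S$ is a chain that is closed under taking ancestors in $R$.
So it is empty or a path going down from the root of $R$, and it has at most $s$ nodes.
The same holds for $S'$ and $s'$.
Hence $S\cap S'$ is empty or such a path, and it has $t\le\min(s,s')$ nodes.

Delete $S\cap S'$ from $R$, and let the parts be the leaf sets of the subtrees that remain.
If $t=0$ there is one part.
Otherwise, each deleted node has at most $\min(d,d')+1$ children in $R$, and $t-1$ of all these children are deleted too.
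In both cases there are at most $t\min(d,d')+1\le\mu(c,c')+1$ parts.

If the root of a remaining subtree is not in $S$, then it lies in a leg of $T$, and so does its part.
The same holds for $S'$ and $T'$.
No such root is in both $S$ and $S'$, which proves 1.
None of these roots is an ancestor of another, so each of the chains $S$ and $S'$ contains at most one of them.
This proves 2.
\end{proof}

An \emph{alignment} of the words $\omega=c_1\cdots c_k$ and $\omega'=c'_1\cdots c'_{k'}$ is a pair of index sequences $i_1<\dots<i_r$ and $j_1<\dots<j_r$ of the same length $r\ge0$.
Its \emph{value} is $\prod_{h=1}^r\mu(c_{i_h},c'_{j_h})$.
In particular, the empty alignment has value $1$.
Let $B(\omega,\omega')$ be the sum of the values of all alignments.

\begin{lemma}\label{lem:overlap}
For all words $\omega,\omega'$ we have $M(T_\omega,T_{\omega'})\le B(\omega,\omega')$.
\end{lemma}
\begin{proof}
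We use induction on the total length of the two words.
If one of them is empty, both sides equal $1$.
Now consider words $c\omega$ and $c'\omega'$, and put
\[
\mu=\mu(c,c'),\qquad B_0=B(\omega,\omega'),\qquad B_1=B(c\omega,\omega'),\qquad B_2=B(\omega,c'\omega').
\]
We sort the alignments of $c\omega$ and $c'\omega'$ by which of the two first letters they use.
Those using neither have total value $B_0$.
Those using only $c$ have total value $B_1-B_0\ge0$, and those using only $c'$ have total value $B_2-B_0\ge0$.
An alignment using both must pair them with each other, so these have total value $\mu B_0$.
Hence
\begin{equation}\label{eq:rec}
B(c\omega,c'\omega')=(\mu+1)B_0+(B_1-B_0)+(B_2-B_0).
\end{equation}

Partition the leaves of a common subtree of $T_{c\omega}$ and $T_{c'\omega'}$ as in \Cref{lem:split}, and apply the induction hypothesis to each part.
A part that lies within a leg of each tree induces a common subtree of $T_\omega$ and $T_{\omega'}$, so it has at most $B_0$ leaves.
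There are at most two other parts.
One may lie within a leg of $T_{c'\omega'}$ only, and it has at most $B_1$ leaves.
One may lie within a leg of $T_{c\omega}$ only, and it has at most $B_2$ leaves.
With at most $\mu+1$ parts in all, the total is at most the right side of \eqref{eq:rec}.
\end{proof}

\subsection{The framework}

We now give every comb a weight and extend the weights to words by multiplication.
To obtain a lower bound it is then enough to check one inequality about single combs.

\begin{theorem}\label{thm:framework}
Let $0<a<1$, and let $q$ be a nonnegative function on combs such that
\begin{equation}\label{eq:criterion}
\sum_c q(c)\bigl(m(c)^a-1\bigr)>\sqrt E,\qquad\text{where}\quad E=\sum_{c,c'}q(c)q(c')\mu(c,c')<\infty.
\end{equation}
Consider the stacked trees with at most $n$ nodes that are built from combs with $q(c)>0$.
In any NCA labeling scheme for them, some tree has average leaf label length at least $(2-2a)\lg n-O(1)$.
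The hidden constant depends only on $a$ and $q$.
\end{theorem}
\begin{proof}
If we restrict $q$ to a large enough finite set of combs, the left side of \eqref{eq:criterion} still exceeds $\sqrt E$, and $E$ does not grow.
So assume that $q$ has finite support, and use only combs from the support.
Both sides of \eqref{eq:criterion} scale linearly with $q$, so we may also assume that $p(c)=q(c)m(c)^a$ is a probability distribution.
With $Q=\sum_cq(c)$, the inequality now reads
\begin{equation}\label{eq:conv}
1-Q>\sqrt E.
\end{equation}
For a word $\omega$, let $q(\omega)$ and $p(\omega)$ be the products of $q$ and $p$ over its letters.
Then $p(\omega)=q(\omega)\lambda(\omega)^a$.

Let $m^*$ be the largest value of $m(c)$, and put $N=n/(2m^*)$.
We may assume $N\ge1$.
Draw combs independently from $p$ until the word drawn has $\lambda(\omega)>N$, and let $\Omega$ be the finite set of possible outcomes.
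Then $\sum_{\omega\in\Omega}p(\omega)=1$.
Every $\omega\in\Omega$ has $\lambda(\omega)\le n/2$, so $T_\omega$ has at most $n$ nodes.

We apply \Cref{lem:count} to the trees $T_\omega$, $\omega\in\Omega$, with weights $q(\omega)$.
First,
\[
W=\sum_{\omega\in\Omega}p(\omega)\lambda(\omega)^{1-a}\ge N^{1-a}.
\]
To bound $P$ we use \Cref{lem:overlap} and extend the sum to all pairs of words.
A pair of words with an alignment of length $r$ is specified by $r$ aligned pairs of letters and by $2(r+1)$ arbitrary, possibly empty, words that fill the gaps.
Summing over an aligned pair gives a factor $E$.
Summing over a gap gives a factor $\sum_{k\ge0}Q^k=1/(1-Q)$.
By \eqref{eq:conv},
\[
P\le\sum_{\omega,\omega'}q(\omega)q(\omega')B(\omega,\omega')
=\sum_{r\ge0}\frac{E^r}{(1-Q)^{2r+2}}=\frac1{(1-Q)^2-E}.
\]
This bound does not depend on $n$, so $\lg(W^2/P)\ge(2-2a)\lg n-O(1)$.
\end{proof}

\section{Trees of small depth}\label{sec:depth}

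As a first use of the overlap bound, we settle the case of shallow trees.
Only combs with $s=1$, that is stars, are needed.
Similar trees were used for small distances in~\cite{ABR,FGNW}.

\begin{theorem}\label{thm:depth}
Let $1\le\delta\le\lg n$.
The optimal size of an NCA labeling scheme for trees with at most $n$ nodes and depth at most $\delta$ is
\[
\lg n+(\delta-1)\lg\frac{\lg n}{\delta}\pm O(\delta).
\]
\end{theorem}

We begin with the lower bound.
Put $K=\lfloor\lg n\rfloor-1$.
If $\delta>K$, the claimed lower bound is $\lg n-O(\delta)$, and it holds because labels are distinct.
Otherwise $1\le\delta\le K$, so $K\ge\frac13\lg n$, and the bound follows from the next lemma.

\begin{lemma}\label{lem:depth}
If $1\le\delta\le K$, every such scheme has size at least $K+(\delta-1)\lg(K/\delta)-5\delta-5$.
\end{lemma}
\begin{proof}
Consider the vectors $x=(x_1,\dots,x_\delta)$ of positive integers with sum $K$.
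Their number is $t=\binom{K-1}{\delta-1}\ge(K/\delta)^{\delta-1}$.
Let $T_x$ be the stacked tree whose $i$th comb is $(1,2^{x_i}-1)$.
It has depth $\delta$, it has $2^K$ leaves, and it has at most $n$ nodes.

Fix $x$, and fix the two index sequences of an alignment.
Put $z_j=x_i$ if $j$ is paired with $i$, and $z_j=0$ if $j$ is not paired.
For any second vector $x'$, the value of the alignment is at most $2^h$, where
\[
h=\sum_{(i,j)\text{ paired}}\min(x_i,x'_j)
=\sum_{(i,j)\text{ paired}}\frac{x_i+x'_j-|x_i-x'_j|}{2}
\le K-\frac12\sum_{j=1}^{\delta}|x'_j-z_j|.
\]
Since $\sum_{k\in\mathbb Z}2^{-|k|/2}<6$, the sum of this value over all $x'$ is at most $6^\delta2^K$.
There are at most $4^\delta$ pairs of index sequences.
So \Cref{lem:overlap} gives $\sum_{x'}M(T_x,T_{x'})\le24^\delta2^K$ for each $x$.

With all weights equal to $1$ we have $W=t2^K$ and $P\le t\,24^\delta2^K$.
Thus $W^2/P\ge t2^K/24^\delta$, and \Cref{lem:count} finishes the proof.
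\end{proof}

The matching scheme is the folklore one that names a node by ranks.
Call a sequence of at most $\delta$ positive integers an \emph{address} if its product is at most $n$, and fix a list of all addresses.

\medskip\noindent
\textbf{Description of the encoder:}
Sort the children of every node by non-increasing subtree size.
The subtree of the $j$th child holds at most a $1/j$ fraction of the subtree of its parent.
So the ranks on the path from the root to a node form an address.
The label of the node is the position of this address in the list.

\medskip\noindent
\textbf{Description of the decoder:}
Look up the two addresses, and return the position of their longest common prefix.

\medskip
It remains to count addresses.
Put $\eps=\delta/\lg n\le1$.
By summing over the last entry first, we see that the number of addresses of length $k\ge1$ is at most
\[
\sum_{j_1\cdots j_{k-1}\le n}\frac{n}{j_1\cdots j_{k-1}}
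\le n^{1+\eps}\Bigl(\sum_{j\ge1}j^{-1-\eps}\Bigr)^{k-1}
\le n\,2^\delta\,(2/\eps)^{\delta-1}.
\]
There are $\delta+1$ possible lengths.
Taking logarithms completes the proof of \Cref{thm:depth}.

\section{The general lower bound}\label{sec:main}

We now come to the main result.

\begin{theorem}\label{thm:main}
Every NCA labeling scheme for trees with at most $n$ nodes has size at least $1.28\lg n-O(1)$.
Moreover, in some tree the average length of a leaf label is at least $1.28\lg n-O(1)$.
\end{theorem}

By \Cref{thm:framework}, it suffices to satisfy \eqref{eq:criterion} with $a=0.36$.
We first rewrite the two sides of \eqref{eq:criterion} as an inner product and a Euclidean norm, which shows what $q$ should be.
For $0<a<\frac12$ and integers $i\ge2$, put
\[
g_i=i^a-(i-1)^a,\qquad e_i=g_i-g_{i+1}>0,\qquad\sigma=\sum_{i\ge2}g_i^2<\infty.
\]
Note that $\sum_{t\ge i}e_t=g_i$.
For $i,j\ge1$, put
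\[
F(i,j)=\sum_{s\ge i,\ d\ge j}q(s,d),\qquad
\Delta(i,j)=\int_{i-1}^{i}\int_{j-1}^{j}a(1+axy)(1+xy)^{a-2}\,dy\,dx.
\]

\begin{lemma}\label{lem:rewrite}
For every nonnegative $q$,
\[
\sum_cq(c)\bigl(m(c)^a-1\bigr)=\sum_{i,j\ge1}F(i,j)\Delta(i,j)
\qquad\text{and}\qquad
E=\sum_{i,j\ge1}F(i,j)^2.
\]
Furthermore, $\Delta(1,j)=\Delta(j,1)=g_{j+1}$ for $j\ge1$.
If $a=0.36$, then $\Delta(i,j)\ge g_ig_j$ for $i,j\ge2$.
\end{lemma}
\begin{proof}
The integrand is $\partial_x\partial_y$ of the function $(xy+1)^a-1$, which vanishes on both axes.
Hence $(sd+1)^a-1=\sum_{i\le s,\,j\le d}\Delta(i,j)$.
This gives the value of $\Delta(1,j)$ and, since all terms are nonnegative, the first identity.
The second identity holds because $\mu((s,d),(s',d'))$ is the number of pairs $(i,j)$ of positive integers with $i\le s,s'$ and $j\le d,d'$.

For $i,j\ge2$, the product $g_ig_j$ is the integral of $a^2(xy)^{a-1}$ over the same unit square, on which $xy\ge1$.
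With $z=1/(xy)\in(0,1]$, the inequality between the two integrands is equivalent to $1+z/a\ge(1+z)^{2-a}$.
By convexity $(1+z)^{2-a}\le1+(2^{2-a}-1)z$, and for $a=0.36$ we have $2^{2-a}-1<2.2<1/a$.
\end{proof}

So $F$ should be close to $\Delta$, subject to $q$ being nonnegative.
Both of our choices of $q$ are evaluated in terms of $\sigma$, which we estimate next.

\begin{lemma}\label{lem:sigma}
We have $\sigma>0.459$ for $a=0.36$, and $\sigma>1$ for $a=0.415$.
\end{lemma}
\begin{proof}
Since $x^{a-1}$ is convex, $g_i=\int_{i-1}^i ax^{a-1}\,dx\ge a(i-\frac12)^{a-1}$.
For a decreasing convex integrable function $h\ge0$, the trapezoid rule gives $\sum_{k\ge0}h(x_0+k)\ge\int_{x_0}^\infty h+\frac12h(x_0)$.
We take $h(x)=x^{2a-2}$ and $x_0=4.5$ and obtain
\[
\sigma\ge g_2^2+g_3^2+g_4^2+\tau,\qquad\text{where}\quad
\tau=a^2\cdot4.5^{\,2a-1}\Bigl(\frac1{1-2a}+\frac19\Bigr).
\]
The following values are rounded down to three decimals.
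\[
\begin{array}{c|cccc}
a&g_2&g_3&g_4&\tau\\\hline
0.36&0.283&0.201&0.162&0.313\\
0.415&0.333&0.244&0.200&0.799
\end{array}
\]
They give $\sigma>0.459$ and $\sigma>1.009$, respectively.
\end{proof}

Combs with $d=1$ produce binary trees, and for them we can match $\Delta$ exactly.

\begin{theorem}\label{thm:binary}
Every NCA labeling scheme for binary trees with at most $n$ nodes has size at least $1.17\lg n-O(1)$.
\end{theorem}
\begin{proof}
Let $a=0.415$.
Put $q(s,1)=e_{s+1}$ for $s\ge1$, and $q(s,d)=0$ for $d\ge2$.
Then $F(i,1)=g_{i+1}$, and $F(i,j)=0$ for $j\ge2$.
By \Cref{lem:rewrite}, condition \eqref{eq:criterion} reads $\sigma>\sqrt\sigma$.
It holds by \Cref{lem:sigma}, and \Cref{thm:framework} applies with $2-2a=1.17$.
\end{proof}

For general trees we use both parameters.

\begin{proof}[Proof of \Cref{thm:main}]
Let $a=0.36$, and define
\[
q(1,1)=0,\qquad
q(1,t)=q(t,1)=e_{t+1}-g_2e_t\quad(t\ge2),\qquad
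q(s,d)=e_se_d\quad(s,d\ge2).
\]
We first check that $q$ is nonnegative.
For $t\ge2$,
\[
e_t=\int_0^1\int_0^1a(1-a)(t-1+x+y)^{a-2}\,dy\,dx.
\]
Since $(z+1)^{a-2}\ge2^{a-2}z^{a-2}$ for $z\ge1$, we get $e_{t+1}\ge2^{a-2}e_t$.
This suffices, as $2^{a-2}>0.32>g_2$.

Next we compute $F$.
For $i,j\ge2$,
\begin{align*}
F(i,j)&=g_ig_j,\\
F(1,j)=F(j,1)&=(g_{j+1}-g_2g_j)+g_2g_j=g_{j+1},\\
F(1,1)&=2(g_3-g_2^2)+g_2^2=2g_3-g_2^2.
\end{align*}
Put $Q=F(1,1)$ and
\[
X=\sum_{(i,j)\ne(1,1)}F(i,j)^2=2(\sigma-g_2^2)+\sigma^2.
\]
By \Cref{lem:rewrite} we have $\Delta(1,1)=g_2$, and $\Delta(i,j)\ge F(i,j)$ at every other point.
Therefore
\[
\sum_cq(c)\bigl(m(c)^a-1\bigr)\ge X+Qg_2
\qquad\text{and}\qquad
E=X+Q^2.
\]

From $0.283<g_2<0.284$ and $0.201<g_3<0.202$ we get $0.321<Q<0.324$.
Hence $Qg_2>0.09$ and $Q^2<0.105$.
By \Cref{lem:sigma}, $X>2(0.459-0.081)+0.459^2>0.96$.
The function $(X+0.09)^2-X$ is increasing for $X\ge0.41$, and its value at $0.96$ is $0.1425$.
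So
\[
(X+Qg_2)^2>X+0.1425>X+Q^2=E.
\]
This is \eqref{eq:criterion}, and \Cref{thm:framework} applies with $2-2a=1.28$.
\end{proof}

\subsection{Limits of the approach}

Since every overlap is at least $1$, \Cref{lem:count} can never give more than $2\lg n$.
One might hope that a different argument would transfer the exponent $2.174$ from minor-universal trees to labels, using the same stacked trees.
The last theorem rules this out.
Its first part is the argument of~\cite{GKLPS} in our notation.
Its second part uses two-out-of-many secret sharing~\cite{Shamir}.

\begin{theorem}\label{thm:limits}
Let $t$ be the number of words with $\lambda(\omega)\le n$, and consider their stacked trees.
\begin{enumerate}
\item A tree that contains all of them as induced subtrees has at least $t$ leaves.
\item They have an NCA labeling scheme with $O(n\sqrt t)$ different labels, and $n\sqrt t=O(t/n^{\eps})$ for a constant $\eps>0$.
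\end{enumerate}
\end{theorem}
\begin{proof}
1. For a tree $U$, let $\Omega(U)$ be the set of words whose stacked tree is isomorphic to an induced subtree of $U$.
We show $|\Omega(U)|\le\lambda(U)$ by induction.
This is clear for a single node.
Otherwise, let $U_1,\dots,U_r$ be the subtrees of the children of the root, and let $k(\omega)$ be the number of sets $\Omega(U_i)$ that contain $\omega$.
Call a word in $\Omega(U)$ \emph{new} if it lies in no $\Omega(U_i)$.

A new word has the form $(s,d)\omega$, and the root of its tree is mapped to the root of $U$.
So $k(\omega)\ge d+1$.
For $s'<s$ the word $(s',d)\omega$ is not new, because the lowest $s'$ spine nodes and their legs lie in a single $U_i$.
Thus for each $\omega$ and each $d$ at most one value of $s$ gives a new word.
It follows that each $\omega$ with $k(\omega)\ge1$ is the tail of at most $k(\omega)-1$ new words, and
\[
|\Omega(U)|\le\sum_\omega k(\omega)=\sum_i|\Omega(U_i)|\le\lambda(U).
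\]

2. A direct computation gives $\sum_{sd\le12}(sd+1)^{-2}>1.04$.
So there is a $\rho>2$ for which $m(c)^{-\rho}$ is a probability distribution on the combs with $m(c)\le13$.
For $n\ge13$, draw combs from it until $\lambda(\omega)>n/13$.
Each outcome has $\lambda(\omega)\le n$ and probability $\lambda(\omega)^{-\rho}<(13/n)^\rho$.
Hence $t=\Omega(n^\rho)$, and we may take $\eps=\rho/2-1$.

Choose a prime $p=O(\sqrt t)$ with $p\ge\max(2n,\sqrt t)$.
Assign to each word its own polynomial $f_\omega$ of degree at most $1$ over $\mathbb F_p$.
Number the nodes of $T_\omega$ with distinct integers from $\{0,\dots,2n-1\}$, and give node $i$ the label $(i,f_\omega(i))$.
Two distinct labels from the same tree determine $f_\omega$.
So they determine the tree, the two nodes, and the label of their nearest common ancestor.
At most $2np$ labels are used.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABR}
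S.~Alstrup, P.~Bille, and T.~Rauhe, \emph{Labeling schemes for small distances in trees}, SIAM J. Discrete Math. \textbf{19} (2005), 448--462.

\bibitem{ADK}
S.~Alstrup, S.~Dahlgaard, and M.~B.~T. Knudsen, \emph{Optimal induced universal graphs and adjacency labeling for trees}, FOCS 2015.

\bibitem{AGKR}
S.~Alstrup, C.~Gavoille, H.~Kaplan, and T.~Rauhe, \emph{Nearest common ancestors: a survey and a new algorithm for a distributed environment}, Theory Comput. Syst. \textbf{37} (2004), 441--456.

\bibitem{AGHP}
S.~Alstrup, I.~L. G{\o}rtz, E.~B. Halvorsen, and E.~Porat, \emph{Distance labeling schemes for trees}, ICALP 2016.

\bibitem{AHL}
S.~Alstrup, E.~B. Halvorsen, and K.~G. Larsen, \emph{Near-optimal labeling schemes for nearest common ancestors}, SODA 2014.

\bibitem{DKR}
S.~Dahlgaard, M.~B.~T. Knudsen, and N.~Rotbart, \emph{A simple and optimal ancestry labeling scheme for trees}, ICALP 2015; arXiv:1407.5011.

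\bibitem{FKdepth}
P.~Fraigniaud and A.~Korman, \emph{Compact ancestry labeling schemes for XML trees}, SODA 2010.

\bibitem{FK10}
P.~Fraigniaud and A.~Korman, \emph{An optimal ancestry scheme and small universal posets}, STOC 2010.

\bibitem{FGNW}
O.~Freedman, P.~Gawrychowski, P.~K. Nicholson, and O.~Weimann, \emph{Optimal distance labeling schemes for trees}, PODC 2017.

\bibitem{GJL}
P.~Gawrychowski, W.~Janczewski, and J.~{\L}opusza\'nski, \emph{Shorter labels for routing in trees}, SODA 2021; arXiv:2003.06691.

\bibitem{GKLPS}
P.~Gawrychowski, F.~Kuhn, J.~{\L}opusza\'nski, K.~Panagiotou, and P.~Su, \emph{Labeling schemes for nearest common ancestors through minor-universal trees}, SODA 2018.

\bibitem{Johnson}
S.~M. Johnson, \emph{A new upper bound for error-correcting codes}, IRE Trans. Inform. Theory \textbf{8} (1962), 203--207.

\bibitem{KNR}
S.~Kannan, M.~Naor, and S.~Rudich, \emph{Implicit representation of graphs}, SIAM J. Discrete Math. \textbf{5} (1992), 596--603.

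\bibitem{Li}
H.~Li, \emph{A tight second-order lower bound for routing labels in trees}, arXiv:2610.00310, 2026.

\bibitem{Shamir}
A.~Shamir, \emph{How to share a secret}, Comm. ACM \textbf{22} (1979), 612--613.

\end{thebibliography}

\end{document}
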